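\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{RH problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\cd}{cd}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Uniform transition asymptotics for the defocusing NLS equation]{The defocusing NLS equation with a nonzero background: uniform asymptotics from the Painlev\'e regions through the collisionless shocks}
\author{Claude}
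\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation with data in $\tanh x+H^{4,4}(\R)$ near the rays $x=\pm2t$. For $|x\mp2t|\le Ct^{1/3}$, Wang and Fan found a Painlev\'e II correction of order $t^{-1/3}$ with error $\Oh(t^{-1/2})$. For the same data we compute the next term and reduce the error to $\Oh(t^{-1})$. For generic data we show that the Painlev\'e approximation breaks down at distance $c\,t^{1/3}(\log t)^{2/3}$ outside the rays, and we find the sharp constant $c$. Beyond that distance there is a collisionless shock, which we describe by Jacobi elliptic functions. A single Fredholm determinant formula, with error $t^{-1}$ up to powers of $\log t$, holds in the Painlev\'e region, in the shock region and everywhere between them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We investigate the behaviour near the rays $\xi:=x/(2t)=\pm1$, as $t\to+\infty$, of the solution of the defocusing nonlinear Schr\"odinger (NLS) equation
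\begin{align}
&iq_t+q_{xx}-2(|q|^2-1)q=0,\label{nls}\\
&q(x,0)=q_0(x)\in\tanh x+H^{4,4}(\R).\label{data}
\end{align}
Here $H^{4,4}=\{f\in H^4:\langle x\rangle^4f\in L^2\}$ and $\langle x\rangle=\sqrt{1+x^2}$. Inverse scattering on a nonzero background goes back to Zakharov and Shabat \cite{ZS}. The resulting Riemann--Hilbert (RH) problem can be studied by the steepest descent method of Deift and Zhou \cite{DZ} and by its $\db$ version \cite{MM,DM}. Vartanian \cite{Va} treated data whose reflection coefficient satisfies $|r(\pm1)|<1$. Generically, however, $|r(\pm1)|=1$. For general data \eqref{data}, Cuccagna and Jenkins \cite{CJ} obtained the asymptotics for $|\xi|<1$, and Wang and Fan \cite{WF1} for $|\xi|>1$. Cuccagna and Jenkins referred to $|\xi|\approx1$ as a collisionless shock region and left it open.

In \cite{WF2}, Wang and Fan considered the regions $\mathcal P_{\pm1}$ where $|\xi\mp1|t^{2/3}\le C$. They approximated $q$ by a constant plus a Painlev\'e II term of order $t^{-1/3}$, with error $\Oh(t^{-1/2})$. Similar results have since been obtained for the Hirota equation \cite{LF} and the Manakov system \cite{ZGLL}. The latter paper has error $\Oh(t^{-2/3}\log t)$ for exponentially localized perturbations, and its authors expect $\Oh(t^{-2/3})$ for \eqref{nls} under similar hypotheses. These results all concern a bounded range of the Painlev\'e variable.

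For the Korteweg--de Vries (KdV) equation, a reflection coefficient of modulus one at the spectral edge produces a collisionless shock next to the Painlev\'e region. This was found by Ablowitz and Segur \cite{AS} and analysed by Deift, Venakides and Zhou \cite{DVZ}. Such shocks are also known for the modified Camassa--Holm equation \cite{XYZ} and for the NLS equation with step-like data vanishing on one side \cite{FWZ}. The two regions are usually treated separately. The layer between them is mentioned as unresolved in \cite[Remark 1.3]{FWZ} and, for KdV, in \cite{GGM}. For the Painlev\'e II equation itself, the passage from Hastings--McLeod to elliptic behaviour was described by Bothner \cite{Bo}. His results do not apply directly here, because $1-|r|^2$ has a double zero and cannot be replaced by a constant.

In this paper we sharpen the expansion of \cite{WF2}, prove that \eqref{nls}--\eqref{data} generically has collisionless shocks, and give a formula that holds across both regimes.

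\subsection{Main results}

We state the results near $\xi=-1$. Remark \ref{right} transfers them to $\xi=1$. Let $r$ and $\{z_j\}$ be the reflection coefficient and the discrete spectrum of $q_0$. Put $\nu=-\frac1{2\pi}\log(1-|r|^2)$ and
\begin{equation}\label{T}
T(z)=\prod_j\frac{z-z_j}{zz_j-1}\,
\exp\Big(-i\int_0^\infty\nu(z')\Big(\frac1{z'-z}-\frac1{2z'}\Big)dz'\Big),
\qquad e^{i\alpha}=T(\infty)^{-2}.
\end{equation}
By Lemma \ref{edge}, the number $\kappa=r(-1)$ is real. Either $|\kappa|<1$ (the non-generic case) or $\kappa=1$ (the generic case), and in the generic case
\[
\gamma:=\lim_{z\to-1}\frac{1-|r(z)|^2}{(z+1)^2}\in(0,\infty).
\]
Define the real number $x_0=\frac1{2i}(\log (rT^2))'(-1)$ if $\kappa\ne0$, and $x_0=0$ if $\kappa=0$. Set
\[
\tau=\tfrac34t,\qquad s=\tau^{-1/3}(x+2t+x_0),\qquad s_\pm=\max(\pm s,0).
\]
For $\epsilon\ge0$, let $H_s$ be the operator on $L^2(0,\infty)$ with kernel $F(s+y+y')$, where
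\begin{equation}\label{F}
F(y)=\kappa\,e^{\epsilon y+2\epsilon^3/3}\Ai(y+\epsilon^2).
\end{equation}
We shall see that $\|H_s\|<1$. Our approximation to $q$ is
\begin{equation}\label{Q}
\mathcal Q_\epsilon=e^{i\alpha}\Big(1+i\tau^{-1/3}\beta-\tfrac12\tau^{-2/3}(\beta^2+\partial_s\beta)\Big),
\qquad \beta=\partial_s\log\det(1-H_s).
\end{equation}
For $\epsilon=0$ it is expressed by a Painlev\'e II transcendent:
\begin{equation}\label{PII}
\beta=\frac12\Big(u(s)+\int_s^\infty u^2\Big),\qquad u''=su+2u^3,\qquad u(s)\sim\kappa\Ai(s)\quad(s\to+\infty).
\end{equation}
If moreover $\kappa=1$, the determinant is the GOE Tracy--Widom distribution function \cite{FS}.

\begin{theorem}\label{th1}
Let $q$ solve \eqref{nls}--\eqref{data}. There is $\delta>0$ such that the following hold as $t\to+\infty$, uniformly in
\[
\mathcal T_{-1}=\{(x,t):\ s\ge-t^{1/20},\ \xi\le-1+\delta\}.
\]
\begin{itemize}
\item[\rm Case I.] If $0<|\kappa|<1$, then
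\begin{equation}\label{r1}
q(x,t)=\mathcal Q_0+\Oh\big(t^{-1}\langle s_-\rangle^{12}\big).
\end{equation}
If $\kappa=0$, the same holds with $e^{i\alpha}\big(1+\frac14\tau^{-2/3}r'(-1)\Ai'(s)\big)$ in place of $\mathcal Q_0$.
\item[\rm Case II.] If $\kappa=1$, then
\begin{equation}\label{r2}
q(x,t)=\mathcal Q_\epsilon+\Oh\big(t^{-1}\langle s_-\rangle^{12}\big),\qquad \epsilon=\tfrac18\gamma\tau^{-2/3}.
\end{equation}
If in addition $s_-^{3/2}\le c_0\log t$ with a fixed $c_0<1/\sqrt2$, then
\begin{equation}\label{r3}
q(x,t)=\mathcal Q_0+\Oh\Big(t^{-1}\langle s_-\rangle^{12}\exp\big(\tfrac{2\sqrt2}3s_-^{3/2}\big)\Big).
\end{equation}
\end{itemize}
\end{theorem}

The next theorem describes the other side of the threshold $1/\sqrt2$. Let $\kappa=1$, fix $1/\sqrt2<c_1<c_2$, and consider
\[
\mathcal S_{-1}=\{(x,t):\ s<0,\ c_1\log t\le|s|^{3/2}\le c_2\log t\}.
\]
Write $y(\lambda)^2=(\lambda^2-a^2)(\lambda^2-b^2)$, and determine $0<a<1<b$ from
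\begin{equation}\label{ab}
a^2+b^2=2,\qquad \int_a^b|y|\,d\lambda=\ell:=|s|^{-3/2}\log\frac{4\tau^{2/3}}{\gamma|s|}.
\end{equation}
The integral decreases strictly from $2\sqrt2/3$ to $0$ as $a$ goes from $0$ to $1$. For large $t$, the number $\ell$ stays in a compact subset of $(0,2\sqrt2/3)$, so $a$ and $b$ are well defined. Let $K$, $K'$ and $\cd=\mathrm{cn}/\mathrm{dn}$ be the complete elliptic integrals and the Jacobi function of modulus $(b-a)/(b+a)$. Let $\vartheta_j$ be the Jacobi theta functions of nome $e^{-\pi K'/K}$, normalized so that $\vartheta_3$ has period $\pi$. Put
\begin{gather*}
\omega_1=\frac{a+b}{2K}\int_0^a\frac{\log\lambda^2}{|y|}d\lambda,\qquad
\omega_2=\frac{\omega_1}\pi\int_a^b\frac{\lambda^2}{|y|}d\lambda-\frac1\pi\int_0^a\frac{\lambda^2\log\lambda^2}{|y|}d\lambda,\\
\Theta=|s|^{3/2}\int_0^a|y|\,d\lambda+\omega_1,\qquad \varsigma=\frac{2K}\pi\Theta.
\end{gather*}

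\begin{theorem}\label{th2}
Let $q$ solve \eqref{nls}--\eqref{data} with $\kappa=1$. As $t\to+\infty$, uniformly in $\mathcal S_{-1}$,
\[
q(x,t)=e^{i\alpha}\big(1+i\tau^{-1/3}\beta_{\rm sh}\big)+\Oh\big(t^{-1/3}|s|^{-1}\big),
\]
where
\[
\beta_{\rm sh}=\frac{1-a^2b^2}8s^2+\frac{|s|^{1/2}}2
\Big(\frac{b-a}2\cd\varsigma-\frac{\pi(a+b)}{4K}\frac{\vartheta_3'(\Theta)}{\vartheta_3(\Theta)}-\omega_2\Big).
\]
The density is a modulated cnoidal wave:
\[
|q(x,t)|^2=1+\frac{|s|}{8\tau^{2/3}}\Big((b-a)^2\cd^2\varsigma+(b^2-a^2)\cd'\varsigma+\Oh\Big(\frac1{\log t}\Big)\Big).
\]
\end{theorem}

\begin{remark}\label{right}
The function $\check q(x,t)=-q(-x,t)$ solves \eqref{nls} with data in the class \eqref{data}. Its discrete spectrum is $\{-\bar z_j\}$ and its reflection coefficient is \eqref{refl}. Applying both theorems to $\check q$ gives the asymptotics of $q$ near $\xi=1$, where the generic case is $|r(1)|=1$.
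\end{remark}

\begin{remark}
On $\mathcal P_{\pm1}$ the variable $s$ is bounded. There \eqref{r1} and \eqref{r3} replace the error $\Oh(t^{-1/2})$ of \cite[Theorem 1.1]{WF2} by an explicit term of order $t^{-2/3}$ and an error $\Oh(t^{-1})$, with no additional hypothesis. The signs of $\alpha$ and of the integral in \eqref{PII} are opposite to those printed in the arXiv version of \cite{WF2}. Our phase agrees with \cite{CJ}, and our $t^{-1/3}$ term agrees with \cite{ZGLL}.
\end{remark}

\begin{remark}
The constant $1/\sqrt2$ is sharp. For $\kappa=1$, formula \eqref{PII} gives $\beta=s^2/8+\Oh(|s|^{1/2})$ as $s\to-\infty$. Hence $|q-\mathcal Q_0|\sim a^2b^2s^2/(8\tau^{1/3})$ in $\mathcal S_{-1}$, which is comparable to the Painlev\'e term itself. Thus a shock region is present, as anticipated in \cite{CJ} and contrary to Remark 1.4 of the arXiv version of \cite{WF2}.
\end{remark}

\begin{remark}
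Formula \eqref{r2} has error $\Oh(t^{-1}\log^8t)$ for all $s_-^{3/2}\le C\log t$. This includes the layer $s_-^{3/2}\sim(\log t)/\sqrt2$, where we leave the answer as a determinant. The region $\mathcal T_{-1}$ overlaps the solitonic region of \cite{CJ}. We do not treat the range $s<-t^{1/20}$.
\end{remark}

\subsection{Plan of the proof}

Section \ref{s2} recalls the inverse scattering transform and proves the regularity of $r$ at $z=-1$. Section \ref{s3} compares the RH problem with a model $N(k)$ whose reflection coefficient is $\kappa e^{-\epsilon k^2}$. The model is constructed and estimated in Appendix \ref{app}, which is independent of the other sections.

The difficulty is that in the shock region $|N|^2$ can only be expected to be of order $t^{2/3}$, up to logarithms, while the two jump matrices differ by $t^{-2/3}$. We therefore split the difference into a phase and a modulus. The phase is removed by a diagonal factor. Its effect is governed by $N\sigma_3N^{-1}$, in which the large factors cancel. The modulus is removed by a triangular factor. It is matched to fourth order by the choice of $\epsilon$, and its effect is controlled by the positivity of $1\pm H_s$. No asymptotic formula for $N$ is needed, and this is why the estimate is uniform.

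Section \ref{s4} evaluates the model in $\mathcal S_{-1}$, using the $g$-function of \cite{DVZ}. The two chains of transformations are
\[
M\xrightarrow{\ T\ }M^{(1)}\xrightarrow{\text{ parametrix built from }N\ }E,
\qquad
N\xrightarrow{\ g\text{-function}\ }N^{(1)}\xrightarrow{\text{ lenses }}N^{(2)}\approx N^{out}.
\]
We write $\sigma_j$ for the Pauli matrices, $e_{ij}$ for the matrix units, and $f^*(z)=\overline{f(\bar z)}$ entrywise. A matrix function $X$ is called \emph{symmetric} if $X=\sigma_1X^*\sigma_1$. Implied constants may depend on $q_0,c_0,c_1,c_2$, but not on $(x,t)$.

\section{Inverse scattering transform}\label{s2}

\subsection{Jost functions}

Let $\lambda(z)=\frac12(z+z^{-1})$ and $\zeta(z)=\frac12(z-z^{-1})$. The Jost matrices $\psi^\pm=(\psi_1^\pm,\psi_2^\pm)=m^\pm e^{-i\zeta x\sigma_3}$ are defined by
\begin{equation}\label{lax}
\psi_x=i\sigma_3(Q-\lambda)\psi,\qquad Q=\mat0{\bar q}q0,\qquad m^\pm\to I\pm z^{-1}\sigma_1\quad(x\to\pm\infty).
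\end{equation}
By \cite{CJ}, the solution $q(\cdot,t)$ exists for all $t$ and stays in the class \eqref{data}. The columns $m_1^-$ and $m_2^+$ are analytic in $\C^+$ and continuous on $\overline{\C^+}\setminus\{0\}$.

\subsection{Scattering data}

At $t=0$ write $\psi^-=\psi^+S$ with $S=(s_{ij})$. Then $s_{j1}=S_{j1}/(1-z^{-2})$, where
\[
S_{11}=\det[\psi_1^-,\psi_2^+],\qquad S_{21}=\det[\psi_1^+,\psi_1^-].
\]
The reflection coefficient is $r=s_{21}/s_{11}$.

\begin{lemma}[\cite{CJ}]\label{cj}
On $\R\setminus\{0,\pm1\}$ we have $S=\sigma_1\bar S\sigma_1$, $1-|r|^2=|s_{11}|^{-2}$ and $r(1/z)=\overline{r(z)}$. Moreover $r\in H^1(\R)$, $r(0)=0$ and $\nu\in L^1(\R)$. The zeros $z_j$ of $s_{11}$ in $\C^+$ are simple, finite in number and of modulus one, and
\begin{equation}\label{trace}
s_{11}(z)=\prod_j\frac{z-z_j}{z-\bar z_j}\exp\Big(-i\int_\R\frac{\nu(z')}{z'-z}dz'\Big).
\end{equation}
\end{lemma}

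The Jost matrices of $-q_0(-x)$ are $\psi^\mp(-z;-x)$. Its scattering matrix is therefore $S(-z)^{-1}$, and its reflection coefficient is
\begin{equation}\label{refl}
\check r(z)=-s_{21}(-z)/\overline{s_{11}(-z)}.
\end{equation}
By Lemma \ref{cj}, the function $\overline{s_{21}}/s_{11}$ also belongs to $H^1(\R)$ and vanishes at $0$.

Near $z=-1$ we use the variable $w=(1+z)/(1-z)$, in which $z\mapsto1/z$ becomes $w\mapsto-w$. In the non-generic case the next lemma is the analogue of known results for Schr\"odinger operators with a zero energy resonance \cite{Kl,EHT}.

\begin{lemma}\label{edge}
The function $r$ is $C^2$ near $-1$, and $\kappa=r(-1)$ is real. Either $|\kappa|<1$, or $\kappa=1$ and $1-|r|^2=w^2g(w)$ with $g$ even, positive and $C^2$ near $0$.
\end{lemma}

\begin{proof}
Let $z\in\overline{\C^+}$ be near $-1$ and let $x\ge0$. The column $m=m_2^+$ solves
\begin{gather*}
m(z;x)=\binom{z^{-1}}1-\int_x^\infty\mathcal K(z;y-x)\,i\sigma_3(Q(y)-\sigma_1)m(z;y)\,dy,\\
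\mathcal K(z;X)=\tfrac12(1+e^{2i\zeta X})I-i\sigma_3(\sigma_1-\lambda)\int_0^Xe^{2i\zeta y}dy.
\end{gather*}
We have $|\partial_z^j\mathcal K|\lesssim\langle X\rangle^{j+1}$ and $|\partial_z^j\partial_X\mathcal K|\lesssim\langle X\rangle^j$. Also $\langle y\rangle^3(q_0-1)\in L^1(0,\infty)$. Volterra iteration shows that $\partial_z^jm$ is bounded and continuous for $j\le2$, and that
\begin{equation}\label{mx}
|\partial_z^j\partial_xm|\lesssim|q_0(x)-1|+\int_x^\infty\langle y\rangle^j|q_0(y)-1|\,dy.
\end{equation}
The other columns are treated in the same way. So $S_{11}$ and $S_{21}$ are $C^2$ near $-1$.

Suppose $S_{11}(-1)\ne0$. Then $r=S_{21}/S_{11}$ is $C^2$, and $r(-1)=1$ because $\psi_1^+=-\psi_2^+$ at $z=-1$. The function $1-|r|^2=(1-z^{-2})^2/|S_{11}|^2$ is even in $w$, so it has the stated form.

Suppose $S_{11}(-1)=0$. Put $\Xi(z;x)=\det[\sigma_3m(z;x),m(-1;x)]$. By \eqref{lax},
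\[
\partial_x\det[\psi_2^+(z;x),\psi_2^+(-1;x)]=-i(\lambda+1)e^{i\zeta x}\Xi.
\]
For $\im\zeta>0$, integrate over $(0,\infty)$, integrate by parts, and use $(\lambda+1)/\zeta=-w$. This gives
\[
\det[\psi_2^+(z;0),\psi_2^+(-1;0)]=w\Big(\Xi(z;0)+\int_0^\infty e^{i\zeta x}\partial_x\Xi\,dx\Big).
\]
The identity extends to real $z$, and the bracket is $C^2$ by \eqref{mx}. The same argument applies to $\psi_1^\pm$. At $z=-1$, $x=0$ these three columns span the same line. In a basis whose first vector spans this line, their second coordinates are thus $w$ times $C^2$ functions. Hence so are $S_{11}$ and $S_{21}$. It follows that $s_{11}$ and $s_{21}$ are $C^2$. Since $1\le|s_{11}|<\infty$, we get $r\in C^2$ and $|\kappa|<1$. Finally, $\kappa$ is real because $r(1/z)=\overline{r(z)}$.
\end{proof}

\subsection{A basic Riemann--Hilbert problem}

Let $M=(m_1^-/s_{11},m_2^+)$ in $\C^+$, formed from $q(\cdot,t)$, and extend it symmetrically to $\C^-$. Put
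\[
\theta(z)=\xi(z-z^{-1})-\tfrac12(z^2-z^{-2}).
\]
It is proved in \cite{CJ} that $q(x,t)=\lim_{z\to\infty}zM_{21}(z)$ and that $M$ solves the following problem.

\begin{prob}
The symmetric matrix $M$ is meromorphic in $\C\setminus\R$, and:
\begin{itemize}
\item $M\to I$ as $z\to\infty$, and $zM\to\sigma_1$ as $z\to0$;
\item on $\R\setminus\{0,\pm1\}$ it has continuous boundary values, with
\[
M_+=M_-\mat{1-|r|^2}{-\bar re^{-2it\theta}}{re^{2it\theta}}1;
\]
\item its poles in $\C^+$ are simple poles at the $z_j$, where $\operatorname{Res}_{z_j}M=\lim_{z\to z_j}M\,C_je^{2it\theta(z_j)}e_{21}$ with constants $C_j\neq0$.
\end{itemize}
\end{prob}

\section{Uniform asymptotics in the transition region $\mathcal T_{-1}$}\label{s3}

Fix $\delta>0$ with $-1+\delta<\min(0,\min_j\re z_j)$. In this section $(x,t)\in\mathcal T_{-1}$ and $t$ is large.

\subsection{Modifications to the basic RH problem}

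We conjugate by $T$ as in \cite{CJ,WF2}. By \eqref{T} and Lemma \ref{cj},
\[
T^*(z)=T(1/z)=1/T(z),\qquad T(-1)=1,\qquad T_+/T_-=|s_{11}|^2\ \text{ on }(0,\infty).
\]
The function $\nu$ is nonnegative, integrable, and bounded away from $\pm1$. So in $\C^+$ the function $T$ is bounded away from $1$, and $1/T$ and $1/s_{11}$ are bounded away from the $z_j$. By \eqref{trace}, $(s_{11}/T)^{\pm1}$ is bounded away from $-1$ and continuous up to $(0,\infty)$. Set
\[
M^{(1)}=T(\infty)^{-\sigma_3}M\,T^{\sigma_3},\qquad R=r\,T_+T_-e^{2it\theta}.
\]
The matrix $M^{(1)}$ is symmetric, bounded near $\pm1$ and $\infty$, and $\Oh(1/z)$ at $0$. Along the imaginary axis,
\begin{equation}\label{norm}
\lim_{z\to\infty}M^{(1)}=I,\qquad \lim_{z\to0}zM^{(1)}=\sigma_1,\qquad q=e^{i\alpha}\lim_{z\to\infty}zM^{(1)}_{21}.
\end{equation}
Its jump matrix is
\begin{equation}\label{V1}
(I-\bar Re_{12})(I+Re_{21})\ \text{ for }z<0,\qquad (I+Re_{21})(I-\bar Re_{12})\ \text{ for }z>0.
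\end{equation}
For $z>0$ we have $\bar R=(\overline{s_{21}}/s_{11})(s_{11}/T_+)^2e^{-2it\theta}$, as observed in \cite{CJ}. At $z_j$ the first column of $M^{(1)}$ is regular. The second has a simple pole whose residue is $\varepsilon_j$ times the first, where $\varepsilon_j=C_j^{-1}T'(z_j)^{-2}e^{-2it\theta(z_j)}$. Since $\im\theta(z_j)=2\im z_j(\xi-\re z_j)$, we have $\varepsilon_j=\Oh(e^{-ct})$.

\subsection{Double scaling near $z=-1$}

Put
\[
h=\tfrac14\tau^{-1/3},\qquad k=w/h=p+iv,\qquad L=10(1+s_-^2).
\]
The map $z\mapsto k$ preserves $\C^+$ and sends $-1,0,\infty$ to $0,1/h,-1/h$. We use the functions $\rho=\kappa e^{-\epsilon k^2}$ and $\Phi=k^3/3+sk$ and the objects $N,\mu,A,u,U$ of Appendix \ref{app}. Formulas \eqref{r1}, \eqref{r2} and \eqref{r3} are proved together, with the following respective choices:
\begin{itemize}
\item[(a)] $0<|\kappa|<1$, $\epsilon=0$, $\Gamma=1$;
\item[(b)] $\kappa=1$, $\epsilon=2\gamma h^2$, $\Gamma=1$;
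\item[(c)] $\kappa=1$, $\epsilon=0$, $\Gamma=\exp(\frac{2\sqrt2}3s_-^{3/2})$, with $s_-^{3/2}\le c_0\log t$.
\end{itemize}
In each case $L\lesssim t^{1/10}$, and $hL^2\to0$ and $\Gamma h^2L^5\to0$ uniformly. The case $\kappa=0$ is treated at the end of the section.

With $s_0=s-4hx_0$, a direct computation gives
\[
2t\theta=\frac{s_0k}{1-h^2k^2}+\frac{k^3}{3(1-h^2k^2)^2}=:s_0k+\frac{k^3}3+\varphi_1(k).
\]
Write $\hat r(w)=r(z)T(z)^2$ for real $w$ near $0$. Then $\hat r(-w)=\overline{\hat r(w)}$ and $\hat r'(0)=4ix_0\kappa$, so $x_0$ is real. For a small $w_0>0$ and $|hp|\le2w_0$, define
\[
\varphi_2(p)=\arg\big(\hat r(hp)/\kappa\big)-4x_0hp,\qquad d(p)=\operatorname{sgn}(\kappa)|\hat r(hp)|-\rho(p).
\]
We extend a $C^2$ function $f$ off the real axis by $f^\sharp(k)=f(p)+ivf'(p)$, so that $\db_kf^\sharp=\frac i2vf''(p)$. Put $\varphi=\varphi_1+\varphi_2^\sharp$. For real $k$ with $|hk|\le2w_0$, the function $\varphi$ is real and
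\begin{equation}\label{split}
R=(\rho+d)\,e^{i(\Phi+\varphi)}.
\end{equation}

\begin{lemma}\label{loc}
Let $w_0$ be small enough, $|hp|\le2w_0$ and $0<v\le2L$. Then
\begin{equation}\label{l1}
|\db_k\varphi|+|\db_kd^\sharp|\lesssim h^2v,\qquad |d^\sharp|\lesssim h^2|k|^2,\qquad
|\varphi|\lesssim h^2\big(|s|\langle k\rangle^3+\langle k\rangle^5\big).
\end{equation}
For $v\le2/L$ and $0\le\sigma\le1$,
\begin{equation}\label{l2}
|e^{i(\Phi+\sigma\varphi)}|\lesssim e^{-v(p^2+s_+)/2};
\end{equation}
for $\sigma=0$ this holds for all real $p$. For $|k|\le L$,
\begin{equation}\label{l3}
|d^\sharp|\,|A|^2\lesssim\Gamma h^2|k|^2L/v,\qquad |\db_kd^\sharp|\,|A|^2\lesssim\Gamma h^2L.
\end{equation}
\end{lemma}

\begin{proof}
As functions of $w=hp$, both $\varphi_2$ and $d$ are fixed $C^2$ functions that vanish at $0$ together with their first derivatives. Thus
\begin{equation}\label{dj}
|\varphi_2^{(j)}(p)|+|d^{(j)}(p)|\lesssim h^2|p|^{2-j},\qquad j=0,1,2.
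\end{equation}
For $|hk|\le\frac12$ the function $\varphi_1$ is analytic, and $|\varphi_1^{(j)}|\lesssim h^2(|s_0||k|^{3-j}+|k|^{5-j})$ for $j=0,1$. This gives \eqref{l1}. It also gives $|\im\varphi|\le Cv(w_0^2(|s|+p^2)+1)$ for $v\le2/L$. Since $\im\Phi=v(p^2+s)-v^3/3$ and $vs_-\le1$, we obtain \eqref{l2}.

In cases (a) and (c), Lemma \ref{est}(ii),(iii) and \eqref{HM} give $|A|^2\lesssim\Gamma L/v$. So \eqref{l3} follows from \eqref{dj}. In case (b) we have $g(0)=4\gamma$ in Lemma \ref{edge}, and therefore
\[
d=\sqrt{1-w^2g(w)}-e^{-g(0)w^2/2}=w^2\tilde g(w),
\]
where $\tilde g$ is even, $C^2$ and zero at $0$. Hence $|d^{(j)}(p)|\lesssim h^4|p|^{4-j}$. Lemma \ref{est}(iii) gives $h^2|k|^2|A|^2\lesssim L/v$, and \eqref{l3} follows again.
\end{proof}

\subsection{Transformation to a pure $\db$-problem}

Fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
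\[
\chi_0=\chi(hp/w_0),\qquad \eta=\chi(Lv),\qquad
\chi_L=\begin{cases}\chi(|k|/L),&s<0,\\0,&s\ge0.\end{cases}
\]
On the real $z$-axis let $g_1=(1-\chi_0)r\mathbf 1_{z<0}$ and $g_2=(\overline{s_{21}}/s_{11})\mathbf 1_{z>0}$. Both belong to $H^1(\R)$ and vanish at $0$. For $z=X+iY\in\C^+$ and a small constant $c_*>0$, define
\begin{align*}
R_1&=g_1(X)\,\chi\Big(\frac Y{c_*X}\Big)T^2e^{2it\theta},\\
R_2&=g_2(X)\,\chi\Big(\frac Y{c_*X}\Big)\frac{s_{11}^2}{T^2}e^{-2it\theta}-\sum_j\frac{\varepsilon_j\,\chi(|z-z_j|/c_*)}{z-z_j},\\
\Delta&=\eta\,\mathcal G+R_1,\qquad \mathcal G=e^{i\Phi}\Big(\chi_0(\rho+d^\sharp)e^{i(1-\chi_L)\varphi}-\rho\Big).
\end{align*}
On the supports of $R_1$ and $R_2$ we have $|k|\gtrsim1/h$. The parametrix is
\begin{equation}\label{P}
P(z)=N(k)\,(I+\Delta e_{21})(I-R_2e_{12})\,e^{i\chi_L\varphi\sigma_3/2},\qquad z\in\C^+,
\end{equation}
extended symmetrically to $\C^-$.

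By \eqref{split}, we have $\rho e^{i\Phi}+\Delta=Re^{-i\chi_L\varphi}\mathbf 1_{z<0}$ on $\R$. So \eqref{N} gives
\[
P_+=\mu\,e^{i\chi_L\varphi\sigma_3/2}(I+Re_{21})\ \text{ for }z<0,\qquad P_+=\mu\,(I-\bar Re_{12})\ \text{ for }z>0.
\]
The factors $\mu$ and $e^{i\chi_L\varphi\sigma_3/2}$ are symmetric on $\R$. Hence $P$ has exactly the jump \eqref{V1}. The sum in $R_2$ cancels the poles of $M^{(1)}$. Therefore
\[
E=M^{(1)}P^{-1}
\]
is continuous in $\C\setminus\{0,\pm1\}$, bounded near $\pm1$ and $\infty$, and $\Oh(1/z)$ at $0$. It satisfies $\db E=EW$ in the sense of distributions on $\C\setminus\{0\}$, where $W=-(\db P)P^{-1}$. In $\C^+$, with $\tilde N=N(I+\Delta e_{21})$,
\begin{equation}\label{W}
-W=\db\Delta\;Ne_{21}N^{-1}-\db R_2\;\tilde Ne_{12}\tilde N^{-1}
+\tfrac i2\db(\chi_L\varphi)\big(N\sigma_3N^{-1}+2\Delta Ne_{21}N^{-1}\big).
\end{equation}

\subsection{Long-time analysis of the pure $\db$-problem}

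All double integrals below are taken with respect to area. Define
\[
\|W\|_*=\sup_z\iint_\C\frac{|W(z')|}{|z'-z|},\qquad \|W\|_{**}=\iint_\C|W(z')|\Big(1+\frac1{|z'|}\Big).
\]

\begin{proposition}\label{Wb}
We have $\|W\|_*\lesssim\Gamma h^2L^5+t^{-1/2}$ and $\|W\|_{**}\lesssim\Gamma h^3L^6$.
\end{proposition}

\begin{proof}
By symmetry it suffices to work in $\C^+$. Let $W^k$ denote \eqref{W} with $\db_k$ in place of $\db=\db_z$. On $|w|\le\frac12$ we have $|dz/dk|\asymp h$. Hence a part of $W^k$ supported there contributes $\Oh(h\|W^k\|_{L^1})$ to $\|W\|_{**}$ and $\Oh(\|W^k\|_{L^1}^{1/2}\|W^k\|_{L^\infty}^{1/2})$ to $\|W\|_*$, with norms taken in the $k$-plane.

\emph{Step 1: $s<0$ and $|k|\le L$.} Here $\chi_L=1$, $R_1=R_2=0$ and $\Delta=\eta e^{i\Phi}d^\sharp$. The matrix $Ne_{21}N^{-1}$ involves only the second column of $N$, so it is $\Oh(|A|^2)$. On the support of $\db_k\eta$ we have $1/L\le v\le2/L$ and $|\db_k\eta|\lesssim L$. By \eqref{l2} and \eqref{l3}, the first term of $W^k$ is bounded by a constant times
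\[
\Gamma h^2L+\Gamma h^2L^3(1+p^2)e^{-p^2/(2L)}\lesssim\Gamma h^2L^4.
\]
By Lemma \ref{loc} and Lemma \ref{est}(ii), the last term is bounded by a constant times
\[
h^2v\big(1+L/v+\Gamma h^2L^3/v\big)\lesssim\Gamma h^2L.
\]
So this disc contributes $\Oh(\Gamma h^2L^5)$ and $\Oh(\Gamma h^3L^6)$ to the two norms.

In the rest of $\C^+$, and in all of $\C^+$ if $s\ge0$, Lemma \ref{est}(iv) gives $N=\Oh(1)$. Also $\Delta=\Oh(1)$, by \eqref{l2} and \eqref{phase} below. It remains to estimate the scalar derivatives in \eqref{W}.

\emph{Step 2: the functions $R_1$ and $R_2$.} For $z=|z|e^{i\phi}$ and $f=|z|+|z|^{-1}$,
\[
\im\theta=\sin\phi\,\big(\xi f-(f^2-2)\cos\phi\big).
\]
We have $-1-o(1)\le\xi<0$ and $f^2-2-f=(f-2)(f+1)$. If $c_*$ is small, $f$ stays away from $2$ on the support of $R_1$. Therefore
\begin{equation}\label{phase}
\pm\im\theta\gtrsim f^2\sin\phi\gtrsim(|X|+|X|^{-1})Y,
\end{equation}
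with the plus sign on the support of $R_1$ and the minus sign in the sector $0\le Y\le2c_*X$. The pole terms contribute $\Oh(e^{-ct})$. The remaining parts of $\db R_1$ and $\db R_2$ are bounded by
\begin{equation}\label{far}
g_3(X)\,e^{-ct(|X|+|X|^{-1})Y},\qquad g_3\in L^2(\R),
\end{equation}
since $|g_j'|+|g_j/X|\in L^2$ for $j=1,2$ by Hardy's inequality. The Cauchy--Schwarz inequality in $X$ bounds the two norms of \eqref{far} by constant multiples of
\[
\sup_{Y'}\int_0^\infty\frac{e^{-ctY}}{|Y-Y'|^{1/2}}dY\lesssim t^{-1/2},\qquad
\frac1t\int_\R g_3(X)\frac{1+|X|}{1+X^2}dX\lesssim t^{-1}.
\]

\emph{Step 3: the functions $\chi_L\varphi$ and $\eta\mathcal G$.} The term $\db_k(\chi_L\varphi)$, and the part of $\db_k(\eta\mathcal G)$ containing $\db_k\chi_L$, are $\Oh(h^2L^4)$ and supported in $|k|\le2L$. They are estimated as in Step 1.

The part containing $\db_z\chi_0$ is $\Oh(e^{-vp^2/2})$ and is supported where $|p|\asymp1/h$. There $vp^2\asymp tY$, so this part has the form \eqref{far}.

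The part containing $\db_kd^\sharp$ and $\db_k\varphi$ is $\Oh(h^2ve^{-vp^2/2})$ and is supported in $v\le1$, $|hp|\le2w_0$. It is $\Oh(h^2)$ in $L^1\cap L^\infty$.

Finally, on the support of $\db_k\eta$, estimates \eqref{l1} and \eqref{l2} give
\[
|\mathcal G\,\db_k\eta|\lesssim Lh^2(1+s_+)\langle p\rangle^5e^{-(p^2+s_+)/(2L)}\lesssim h^2e^{-c|p|}.
\]
We used that $h|p|\gtrsim1$ where $\chi_0\ne1$, that $|p|\ge L/2$ if $s<0$, and that $L=10$ if $s\ge0$. On $|hp|\le2w_0$ this term is $\Oh(h^2)$ in $L^1\cap L^\infty$. On $|hp|>2w_0$ it contributes $\Oh(e^{-c/h})$ to $W$, on a set where $|z|^{\pm1}\lesssim L/h$. This is negligible in both norms.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Since $\|W\|_*\to0$, the equation
\begin{equation}\label{E0}
E_0(z)=I-\frac1\pi\iint_\C\frac{E_0(z')W(z')}{z'-z}
\end{equation}
has a solution with $\|E_0-I\|_{L^\infty}\lesssim\|W\|_*$. Near $0$ and $\infty$ the support of $W$ lies in the sectors $|Y|\le2c_*|X|$. By dominated convergence, the limits $E_0(0)$ and $E_1=\lim_{z\to\infty}z(E_0-I)$ exist along the imaginary axis, and
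\[
|E_0(0)-I|+|E_1|\lesssim\|W\|_{**}\lesssim\Gamma h^3L^6.
\]
Both $E$ and $E_0$ solve $\db E=EW$ with $W\in L^2_{\rm loc}$. They are thus locally bounded and locally in $W^{1,2}$ on $\C\setminus\{0\}$, and $EE_0^{-1}$ is holomorphic there. Liouville's theorem gives
\[
M^{(1)}=(D_0+z^{-1}D_1)E_0P
\]
with matrices $D_0,D_1$ independent of $z$.

On the positive imaginary axis near $0$ and $\infty$ we have $\Delta=-\rho e^{i\Phi}$, and hence $P=\mu(k)$. By \eqref{norm},
\[
D_0=\mu(-1/h)^{-1},\qquad D_1=\sigma_1\mu(1/h)^{-1}E_0(0)^{-1}.
\]
Since $k=-1/h-2/(hz)+\Oh(z^{-2})$, we obtain
\[
e^{-i\alpha}q=\big[\mu(1/h)^{-1}\mu(-1/h)\big]_{11}-\frac2h\big[\mu(-1/h)^{-1}\partial_k\mu(-1/h)\big]_{21}+\Oh(\Gamma h^3L^6).
\]
Now insert Lemma \ref{est}(v), and note that $\mu_1^2=(u^2-U^2)I$. Up to $\Oh(h^3L^3)$, the two terms are
\begin{align*}
[I-2h\mu_1+2h^2\mu_1^2]_{11}&=1+2ihU+2h^2(u^2-U^2),\\
[2h\mu_1+2h^2\mu_1^2-4h^2\mu_2]_{21}&=2ihu-4h^2(u'+uU).
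\end{align*}
By Lemma \ref{mod}, $\beta=\frac12(u+U)$ and $\beta'=\frac12(u'-u^2)$. So the sum equals $1+4ih\beta-8h^2(\beta^2+\beta')$. As $4h=\tau^{-1/3}$, this proves \eqref{r1}, \eqref{r2} and \eqref{r3}.

It remains to treat $\kappa=0$, where $N=I$. Use \eqref{P} with $\rho=\varphi_2=\chi_L=0$ and $d(p)=\hat r(hp)$. The difference $d-2r'(-1)hp$ satisfies \eqref{dj}. Let $W_0$ be the symmetric function equal to $-2r'(-1)hke^{i\Phi}\chi_0\,\db\eta\,e_{21}$ in $\C^+$. By \eqref{l2} and the bound on $\varphi_1$, the difference $W-W_0$ satisfies the estimates of Proposition \ref{Wb} with $\Gamma=1$. Also $\|W_0\|_*\lesssim hL^2$ and $\|W_0\|_{**}\lesssim h^2L^2$. Since $W_0$ is off-diagonal, one iteration of \eqref{E0} gives
\[
e^{-i\alpha}q=[E_0(0)^{-1}]_{11}+[E_1]_{21}=1+\frac1\pi\iint_{\C^+}[W_0]_{21}+\Oh(h^3L^6).
\]
Replacing $dz/dk$ by $2h$ and $\chi_0$ by $1$ costs $\Oh(h^3L^3)$. By Stokes' theorem the integral term then equals
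\[
-\frac{4h^2r'(-1)}{2\pi i}\int_{\R+i/L}ke^{i\Phi}dk=4h^2r'(-1)\Ai'(s).
\]
This completes the proof.\qed

\section{Elliptic asymptotics in the collisionless shock region $\mathcal S_{-1}$}\label{s4}

By \eqref{r2}, it suffices to find $u$, $u'$ and $U$ for the model with $\kappa=1$ and $\epsilon=\gamma\tau^{-2/3}/8$. In this section $\lambda=|s|^{-1/2}k$ is the rescaled variable and $n=|s|^{3/2}\asymp\log t$. By \eqref{ab},
\[
\Phi=n(\lambda^3/3-\lambda),\qquad \rho^2=\exp(-e^{-n\ell}\lambda^2).
\]
Both $\rho$ and $\mathsf d:=(1-\rho^2)e^{n\ell}\lambda^{-2}$ are entire, and they equal $1+\Oh(e^{-n\ell}\lambda^2)$ on bounded sets. All estimates are uniform, because $a$ stays in a compact subset of $(0,1)$.

\subsection{Modifications to the model RH problem}

Let $y$ be the branch with cuts $\pm[a,b]$ and $y\sim\lambda^2$ at infinity. Then $y=-|y|$ on $(-a,a)$ and $y_+=\pm i|y|$ on $\pm(a,b)$. On $\C\setminus[-b,b]$ define the odd functions
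\begin{align*}
G(\lambda)&=\int_b^\lambda y-\int_0^a|y|,\\
\Lambda(\lambda)&=\frac{y(\lambda)}{2\pi i}\Big(\int_{a<|\sigma|<b}\frac{\omega_1\,d\sigma}{|y(\sigma)|(\sigma-\lambda)}-\int_{-a}^a\frac{\log\sigma^2\,d\sigma}{|y(\sigma)|(\sigma-\lambda)}\Big).
\end{align*}
Landen's transformation gives
\begin{equation}\label{per}
\int_a^b\frac{d\lambda}{|y|}=\frac{2K}{a+b},\qquad \int_0^a\frac{d\lambda}{|y|}=\int_b^\infty\frac{d\lambda}{|y|}=\frac{K'}{a+b}.
\end{equation}
By the choice of $\omega_1$, the density in $\Lambda$ has total mass zero. Hence, as $\lambda\to\infty$,
\begin{equation}\label{Ginf}
G=\frac{\lambda^3}3-\lambda+\frac{1-a^2b^2}{2\lambda}+\Oh(\lambda^{-3}),\qquad \Lambda=\frac{i\omega_2}\lambda+\Oh(\lambda^{-3}).
\end{equation}
Put $f=e^{inG/2-\Lambda}$, and put $\hat f=(\lambda e^{-n\ell/2})^{\pm1}f$ in $\C^\pm$.

Let $\Sigma_1$ consist of the ray $b+e^{i\pi/6}\R_+$ and its mirror image in the imaginary axis. Let $\Sigma_2\subset\C^+$ be the circular arc from $-a$ to $a$ that meets $\R$ at angle $\pi/6$. All these contours and their conjugates are oriented from left to right.

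\begin{lemma}\label{ff}
{\rm(i)} On $\pm(a,b)$ we have $f_+f_-=\hat f_+\hat f_-=e^{\mp i\Theta}$ and
\[
|f_-/f_+|\asymp e^{-n\int_{|\lambda|}^b|y|},\qquad |\hat f_+/\hat f_-|\asymp e^{-n\int_a^{|\lambda|}|y|}.
\]

{\rm(ii)} The function $\hat f$ is analytic and nonzero across $(-a,a)$. Moreover $\hat f(0)=i$ and $\varkappa:=2\hat f'(0)/\hat f(0)=-inab+\Oh(1)$.

{\rm(iii)} On $\Sigma_1$ we have $f^2=\Oh(1)$, and $f^2=\Oh(e^{-cn|\lambda|^3})$ away from $\pm b$. On $\Sigma_2$ we have $\hat f^{-2}=\Oh(1)$, and $\hat f^{-2}=\Oh(e^{-cn})$ away from $\pm a$. The reciprocals satisfy the same bounds on the conjugate contours.
\end{lemma}

\begin{proof}
On $\pm(a,b)$ we have $G_++G_-=\mp2\int_0^a|y|$, $G_+-G_-=-2i\int_{|\lambda|}^b|y|$ and $\Lambda_++\Lambda_-=\pm i\omega_1$. The function $\Lambda$ is bounded away from $0$. This gives (i).

On $(-a,a)$ we have $G_\pm=\mp i\ell-\int_0^\lambda|y|$ and $\Lambda_+-\Lambda_-=\log\lambda^2$. So the function equal to $\Lambda\mp\log(\mp i\lambda)$ in $\C^\pm$ has no jump there. It is $\Oh(\log^2|\lambda|)$ at $0$, hence analytic at $0$, and it is odd. This gives (ii).

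Since $y^2=(\lambda^2-1)^2-(1-a^2b^2)$, the sign of $\re y$ in $\C^+$ is that of $\re\lambda^2-1$. Integrating $G'=y$ along vertical segments gives $\im G>0$ on $\Sigma_1$ and $\im G<-\ell$ on $\Sigma_2$. With \eqref{Ginf} and $G=G^*$, this gives (iii).
\end{proof}

The matrix $N^{(1)}=Ne^{-i\Phi\sigma_3/2}f^{\sigma_3}$ tends to $I$ at infinity. The product $N^{(1)}\lambda^{\pm\sigma_3}$ is bounded near $0$ in $\C^\pm$. By \eqref{Njump}, the jump of $N^{(1)}$ on $\R$ is
\[
f_-^{-\sigma_3}\mat{1-\rho^2}{-\rho}\rho1f_+^{\sigma_3}
=\hat f_-^{-\sigma_3}\mat{\mathsf d}{-\rho}\rho{e^{-n\ell}\lambda^2}\hat f_+^{\sigma_3}.
\]
Off the two bands $\pm[a,b]$ it factors as $J_lJ_u$, where
\begin{align*}
J_l&=I-\rho f^{-2}e_{12},& J_u&=I+\rho f^2e_{21},& &|\lambda|>b,\\
J_l&=I+\rho\,\mathsf d^{-1}\hat f^2e_{21},& J_u&=\mathsf d^{\sigma_3}-\rho\hat f^{-2}e_{12},& &|\lambda|<a.
\end{align*}
Set $N^{(2)}=N^{(1)}J_u^{-1}$ between $\R$ and $\Sigma_1\cup\Sigma_2$. Set $N^{(2)}=N^{(1)}J_l$ in the conjugate regions, and $N^{(2)}=N^{(1)}$ elsewhere. Then $N^{(2)}$ has jump $J_u$ on $\Sigma_1\cup\Sigma_2$, jump $J_l$ on the conjugate contours, an unchanged jump on the bands, and at worst a pole at $0$. By Lemma \ref{ff}, away from $\pm a,\pm b$ the jump is exponentially close to $I$ off $\R$. On the bands it is exponentially close to
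\begin{equation}\label{Jout}
\mat0{-e^{\pm i\Theta}}{e^{\mp i\Theta}}0,\qquad \lambda\in\pm(a,b).
\end{equation}

\subsection{Outer parametrix}

Let
\[
\varpi=\Big(\frac{(\lambda-b)(\lambda+a)}{(\lambda-a)(\lambda+b)}\Big)^{1/4},\qquad
\mathcal A(\lambda)=\frac{\pi(a+b)}{4iK}\int_\infty^\lambda\frac{d\sigma}{y(\sigma)},
\]
where $\varpi$ is cut along the bands and $\varpi(\infty)=1$. Then $\varpi_+=i\varpi_-$ on the bands and $\varpi(0)=1$. By \eqref{per}, the Schwarz--Christoffel integral $\mathcal A$ maps the complement of $[-b,b]$ in the sphere onto the rectangle $|\re\mathcal A|<\pi/2$, $|\im\mathcal A|<\pi K'/(4K)$. Also
\[
\mathcal A_++\mathcal A_-=\pm\frac{i\pi K'}{2K}\ \text{ on }\pm(a,b),\qquad
\mathcal A_+-\mathcal A_-=\pi\ \text{ on }(-a,a),\qquad \mathcal A_\pm(0)=\pm\frac\pi2.
\]
Define
\[
N^{out}=\frac{\vartheta_3(0)}{2\vartheta_3(\Theta)}
\begin{pmatrix}
(\varpi+\varpi^{-1})\dfrac{\vartheta_3(\mathcal A+\Theta)}{\vartheta_3(\mathcal A)}&
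i(\varpi-\varpi^{-1})\dfrac{\vartheta_2(\mathcal A-\Theta)}{\vartheta_2(\mathcal A)}\\[10pt]
-i(\varpi-\varpi^{-1})\dfrac{\vartheta_2(\mathcal A+\Theta)}{\vartheta_2(\mathcal A)}&
(\varpi+\varpi^{-1})\dfrac{\vartheta_3(\mathcal A-\Theta)}{\vartheta_3(\mathcal A)}
\end{pmatrix}.
\]
The theta quotients have period $\pi$, so there is no jump on $(-a,a)$. A shift of the argument $X$ by $\pm i\pi K'/(2K)$ interchanges $\vartheta_2(X)$ and $\vartheta_3(X)$, up to the common factor $e^{\pi K'/(4K)\mp iX}$. Hence $N^{out}$ has the jump \eqref{Jout}. In the closed rectangle $\vartheta_3$ has no zeros, and $\vartheta_2$ vanishes only at $\pm\pi/2$. These zeros are cancelled by that of $\varpi-\varpi^{-1}$ at $\lambda=0$.

Thus $N^{out}$ is analytic off the bands, equals $I$ at infinity, and has at most inverse fourth-root singularities at their endpoints. Its determinant is $1$. Away from the endpoints it is bounded uniformly in $\Theta\in\R$.

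\subsection{Local parametrices}

\emph{The endpoints.} We use the usual Airy construction \cite{DKMVZ}. Let $Y_{1,2}(\zeta)=e^{\pm i\pi/3}\Ai(e^{\pm i\pi/3}\zeta)$, so that $Y_0:=Y_1+Y_2=\Ai(-\zeta)$. Let $\Psi(\zeta)$ be the Wronskian matrix of the pair
\[
(Y_1,Y_2)\ \text{ for }|\arg\zeta|<\tfrac\pi6,\quad (Y_0,Y_2)\ \text{ for }\tfrac\pi6<\arg\zeta<\pi,\quad (Y_1,Y_0)\ \text{ for }-\pi<\arg\zeta<-\tfrac\pi6.
\]
With the rays oriented from left to right, its jumps are $I+e_{21}$ on the upper ray, $I-e_{12}$ on the lower ray, and $\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$ on $\R_-$. For a constant invertible matrix $C$,
\[
\Psi=\zeta^{-\sigma_3/4}C\big(I+\Oh(\zeta^{-3/2})\big)e^{-\frac23i\zeta^{3/2}\sigma_3},\qquad\zeta\to\infty.
\]
Let $\Psi_\infty$ be this expression without the error term. It has jump $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $\R_-$. In small fixed discs about $b$ and $a$ use the conformal coordinates
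\[
\zeta_b=\Big(\frac{3n}4\int_b^\lambda y\Big)^{2/3},\qquad \zeta_a=\Big(\frac{3n}4\int_a^\lambda y\Big)^{2/3},
\]
which are positive for $\lambda>b$ and for $\lambda<a$ respectively. Adjust the lenses in these discs so that they correspond to $\arg\zeta=\pm\pi/6$. Put
\[
N^b=N^{out}f^{-\sigma_3}(\Psi_\infty^{-1}\Psi)(\zeta_b)f^{\sigma_3},\qquad
N^a=N^{out}\hat f^{-\sigma_3}\sigma_3(\Psi_\infty^{-1}\Psi)(\zeta_a)\sigma_3\hat f^{\sigma_3}.
\]
In each formula the product to the left of $\Psi$ has no jump and at most an inverse square-root singularity, so it is analytic. Hence $N^b$ has the jumps of $N^{(2)}$ with $\rho$ replaced by $1$. Likewise $N^a$ has the jumps of $N^{(2)}$ with $\rho,\mathsf d,e^{-n\ell}\lambda^2$ replaced by $1,1,0$. By Lemma \ref{ff}, these replacements change the jumps in the respective discs by $\Oh(e^{-cn})$.

The functions $fe^{-\frac23i\zeta_b^{3/2}}$ and $\hat fe^{-\frac23i\zeta_a^{3/2}}$ are bounded above and below in modulus in their discs. So both parametrices are polynomially bounded in $n$, and they equal $(I+\Oh(n^{-1}))N^{out}$ on the boundary circles. At $-b$ and $-a$ we use $\sigma_1N^b(-\lambda)\sigma_1$ and $\sigma_1N^a(-\lambda)\sigma_1$.

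\emph{The origin.} The double zero of $1-\rho^2$ requires one more parametrix. With $\varkappa$ from Lemma \ref{ff}(ii), put
\[
N^0=N^{out}\,(I+\Pi/\lambda),\qquad \Pi=\frac1\varkappa\mat1{-1}1{-1}=\Oh(n^{-1}).
\]
Since $\Pi$ is nilpotent, $\det N^0=1$. The second column of $J_u$ is $(1-\varkappa\lambda,1)^T+\Oh(\lambda^2)$. So the second column of $(I+\Pi/\lambda)J_u$ vanishes at $0$. In the upper half of the lens,
\[
N^{(2)}(I+\Pi/\lambda)^{-1}=N^{(1)}\lambda^{\sigma_3}\big[(I+\Pi/\lambda)J_u\lambda^{\sigma_3}\big]^{-1}
\]
is therefore bounded near $0$. The left side is meromorphic at $0$, so it is analytic there.

\subsection{Proof of Theorem \ref{th2}}

Multiply $N^{(2)}$ on the right by the inverse of the local parametrix in each of the five discs, and by $(N^{out})^{-1}$ elsewhere. The result $\mathcal R$ is bounded, has no poles, and tends to $I$ at infinity. Its jump is $I+\Oh(n^{-1})$ on the circles and $I+\Oh(e^{-cn\langle\lambda\rangle^3})$ on the other contours. By the small norm theory \cite{DKMVZ},
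\[
\mathcal R=I+\mathcal R_1\lambda^{-1}+\mathcal R_2\lambda^{-2}+\Oh(\lambda^{-3})\quad(\lambda\to i\infty),\qquad \mathcal R_1,\mathcal R_2=\Oh(n^{-1}).
\]
For such $\lambda$, the vector $(B,A)^T$ is $fe^{-i\Phi/2}$ times the second column of $\mathcal RN^{out}$. We have $\mathcal A=\frac{i\pi(a+b)}{4K\lambda}+\Oh(\lambda^{-3})$, and $\vartheta_2(X)/\vartheta_3(X)$ is a constant multiple of $\cd(2KX/\pi)$. Hence
\begin{align*}
\frac{N^{out}_{12}}{N^{out}_{22}}&=-\frac{i(b-a)}{2\lambda}\cd\varsigma-\frac{b^2-a^2}{4\lambda^2}\cd'\varsigma+\Oh(\lambda^{-3}),\\
N^{out}_{22}&=1-\frac{i\pi(a+b)}{4K\lambda}\frac{\vartheta_3'(\Theta)}{\vartheta_3(\Theta)}+\Oh(\lambda^{-2}).
\end{align*}
On the other hand, \eqref{ABexp} gives $B/A=-iu/k+u'/k^2+\Oh(k^{-3})$ and $A=1+iU/k+\Oh(k^{-2})$. Comparing coefficients and using \eqref{Ginf}, we find
\begin{gather*}
u=|s|^{1/2}\Big(\frac{b-a}2\cd\varsigma+\Oh(n^{-1})\Big),\qquad
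u'=-|s|\Big(\frac{b^2-a^2}4\cd'\varsigma+\Oh(n^{-1})\Big),\\
U=\frac{1-a^2b^2}4s^2-|s|^{1/2}\Big(\omega_2+\frac{\pi(a+b)}{4K}\frac{\vartheta_3'(\Theta)}{\vartheta_3(\Theta)}+\Oh(n^{-1})\Big).
\end{gather*}
Thus $\beta=\beta_{\rm sh}+\Oh(|s|^{-1})$, and \eqref{r2} gives the formula for $q$. Taking the squared modulus in \eqref{r2} gives
\[
|q|^2=1+\tfrac12\tau^{-2/3}(u^2-u')+\Oh(t^{-1}|s|^{12}),
\]
which yields the formula for the density.\qed

\appendix
\section{A model for the transition regions}\label{app}

Let $-1\le\kappa\le1$, $0\le\epsilon\le1$ and $s\in\R$. All implied constants in Lemma \ref{est} are independent of these parameters. Put
\[
\rho=\kappa e^{-\epsilon k^2},\qquad \Phi=k^3/3+sk,\qquad R_0=\rho e^{i\Phi},\qquad F_s=F(s+\cdot).
\]
A shift of contour shows that the function \eqref{F} satisfies $F_s(y)=\frac1{2\pi}\int_\R R_0e^{iky}dk$.

The operator $H=H_s$ is self-adjoint and of trace class, since $F_s$ is real, smooth and rapidly decreasing on $[0,\infty)$. Write $\hat f(k)=\int_0^\infty f(y)e^{iky}dy$. For real $f$ we have $\langle Hf,f\rangle=\frac1{2\pi}\int R_0\hat f^2$, so
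\begin{equation}\label{pos}
\langle(1\pm H)f,f\rangle\ge\frac1{2\pi}\int_\R(1-|\rho|)|\hat f|^2dk.
\end{equation}
The function $y\mapsto\int_0^\infty F_s(y+y')f(y')dy'$ is entire, and its norm in $L^2(\R)$ is at most $\|f\|$. If $Hf=\pm f$, this function vanishes for $y<0$, and so $f=0$. Thus $\|H\|<1$.

Let $\mathsf a,\mathsf b$ solve the Marchenko system
\begin{equation}\label{GLM}
\mathsf a+H\mathsf b=0,\qquad \mathsf b+H\mathsf a=-F_s.
\end{equation}
They are real and smooth, and they decay superexponentially together with their derivatives. Define
\[
u=-\mathsf b(0),\qquad U=\mathsf a(0)=\langle(1-H^2)^{-1}F_s,F_s\rangle,\qquad A=1+\hat{\mathsf a},\qquad B=\hat{\mathsf b}.
\]
The functions $A$ and $B$ are entire in $k$. Put
\begin{equation}\label{N}
\mu=\mat{A^*}B{B^*}A,\qquad N=\mu\,(I+R_0e_{21})\ \text{ in }\C^+,
\end{equation}
and extend $N$ symmetrically to $\C^-$. On $\R$,
\begin{equation}\label{Njump}
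N_+=N_-\mat{1-\rho^2}{-\rho e^{-i\Phi}}{\rho e^{i\Phi}}1.
\end{equation}

We use two classical facts for $\epsilon=0$. First, $u$ is the Painlev\'e transcendent in \eqref{PII} \cite{TW}. Second, for $\kappa=1$ it is the positive Hastings--McLeod solution $u_{\rm HM}$, and $u_{\rm HM}=\sqrt{-s/2}\,(1+\Oh(|s|^{-3}))$ as $s\to-\infty$ \cite{HM,DZ2}. Consequently, for all real $s$,
\begin{equation}\label{HM}
\int_s^\infty u_{\rm HM}^2\lesssim\min(1+s_-^2,e^{-s}),\qquad 2\int_s^\infty u_{\rm HM}=\tfrac{2\sqrt2}3s_-^{3/2}+\Oh(1).
\end{equation}

The next lemma is standard inverse scattering theory. The formula for $\beta$ is of the type found by Dyson \cite{Dy}.

\begin{lemma}\label{mod}
The matrix $N$ is bounded and analytic in $\C^+$, and $\det N=1$. We have
\begin{equation}\label{ode}
\partial_sA=uB,\qquad \partial_sB=-ikB+uA,\qquad U=\int_s^\infty u^2,\qquad \beta=\tfrac12(u+U).
\end{equation}
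For fixed $s$, as $k\to\infty$ in $\overline{\C^+}$,
\begin{equation}\label{ABexp}
A=1+\frac{iU}k+\Oh(k^{-2}),\qquad B=-\frac{iu}k+\frac{u'+uU}{k^2}+\Oh(k^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
The functions $A^*+R_0B$ and $B^*+R_0A$ are bounded on $\R$. By \eqref{GLM}, their Fourier decompositions contain no $e^{-iky}$ with $y>0$. So they belong to $H^\infty(\C^+)$.

We have $(\partial_sH)f=\partial_y(Hf)=-f(0)F_s-Hf'$. Apply $\partial_s$ to the first equation in \eqref{GLM} and $\partial_s-\partial_y$ to the second. We find that $(\mathsf a_s,\mathsf b_s-\mathsf b_y)$ and $u\,(\mathsf b,\mathsf a)$ solve the same uniquely solvable system, so they are equal. Fourier transformation gives the first two equations in \eqref{ode}. Setting $y=0$ gives $U'=-u^2$ and $\mathsf b_y(0)=-u'-uU$. Integration by parts now gives \eqref{ABexp}. By \eqref{ode}, $\det\mu$ is independent of $s$, and it tends to $1$ as $s\to+\infty$.

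Finally, the kernel of $H^j$ is symmetric in its two variables, so
\[
\operatorname{tr}\big((\partial_sH)H^{j-1}\big)=\frac12\int_0^\infty\frac d{dy}H^j(y,y)\,dy=-\frac12(H^{j-1}F_s)(0).
\]
Summing over $j\ge1$ gives $\beta=\frac12((1-H)^{-1}F_s)(0)=\frac12(\mathsf a-\mathsf b)(0)$.
\end{proof}

\begin{lemma}\label{est}
Let $L=10(1+s_-^2)$. In {\rm(ii)--(iv)} let $k=p+iv\in\C^+$.
\begin{itemize}
\item[\rm(i)] $U\lesssim\min(L,e^{-s})$.
\item[\rm(ii)] $|N|\lesssim|A|\le\exp\int_s^\infty|u|$, and $|N\sigma_3N^{-1}|\lesssim1+L/v$.
\item[\rm(iii)] $(1-|\kappa|)|A|^2\lesssim1+L/v$. If $\epsilon|k|^2\le1$, then $\epsilon|k|^2|A|^2\lesssim1+L/v$.
\item[\rm(iv)] $N=\Oh(1)$ if $|k|\ge L$ or $s\ge0$.
\item[\rm(v)] For $|k|\ge2L$ and $|\arg(\pm k)|\le\pi/8$,
\[
\mu=I+\frac{\mu_1}k+\frac{\mu_2}{k^2}+\Oh\Big(\frac{L^3}{|k|^3}\Big),\qquad
\mu_1=\mat{-iU}{-iu}{iu}{iU},\qquad [\mu_2]_{21}=u'+uU,
\]
and $\mu_j=\Oh(L^j)$. For real $|k|\ge4L$ the expansion may be differentiated in $k$.
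\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\[
U=\frac12\sum_\pm\langle(1\pm H)^{-1}F_s,F_s\rangle
=\frac12\sum_\pm\sup_f\big(2\langle F_s,f\rangle-\langle(1\pm H)f,f\rangle\big).
\]
So $U$ is an even convex functional of $F$, and it vanishes at $F=0$. Moreover $F(y)=\kappa\,\mathbb E\Ai(y+Z)$, where $Z$ is a centred Gaussian variable of variance $2\epsilon$. Moving the expectation outside the supremum gives $U(s)\le\mathbb E\int_{s+Z}^\infty u_{\rm HM}^2$. Now apply \eqref{HM}.

(ii) By \eqref{ode}, for $v\ge0$,
\begin{equation}\label{J}
|A|^2-|B|^2=1+2v\int_s^\infty|B(k;s')|^2ds'.
\end{equation}
Hence $|A|\ge\max(1,|B|)$, and Gronwall's inequality gives $|A|\le\exp\int_s^\infty|u|$. On $\R$ we have $\re(N_{11}A)\ge|A|(|A|-|B|)\ge\frac12$. The bound $\re(N_{11}A)\ge\frac12$ then holds in $\C^+$, so $1/N_{11}\in H^\infty$. On $\R$ we also have $|N_{11}|^2-|N_{21}|^2=1-\rho^2\ge0$. By the maximum principle, $|N_{21}|\le|N_{11}|$ in $\C^+$. From $\det N=1$ we get
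\begin{equation}\label{N11}
|N_{21}|\le|N_{11}|\le\frac1{|A|-|B|}\le\frac{2|A|}{|A|^2-|B|^2}\le2|A|.
\end{equation}

We claim that $|A|^2-|B|^2\gtrsim|A|^2v/(v+U)$. This is clear if $|B|\le|A|/2$. Otherwise let $l=c/(v+U(s))$ with a small absolute constant $c$. Then $\int_s^{s+l}(v+|u|)\le c+\sqrt c$. By \eqref{ode}, the $s$-derivatives of $|A|$ and $|B|$ are bounded by $(v+|u|)|A|$. Hence $|B(k;s')|\ge|A(k;s)|/4$ for $s\le s'\le s+l$, and \eqref{J} proves the claim. With \eqref{N11} this gives
\[
|N\sigma_3N^{-1}|\lesssim|N_{11}||A|\lesssim1+U/v.
\]

(iii) Apply \eqref{pos} to $f=\mathsf a\pm\mathsf b=\mp(1\pm H)^{-1}F_s$ and add the two inequalities. This gives
\[
\int_\R(1-|\rho|)\big(|A-1|^2+|B|^2\big)dp\le2\pi U.
\]
Now $1-|\rho|\ge1-|\kappa|$ and $1-|\rho|\ge\epsilon p^2/(1+\epsilon p^2)$. So the functions
\[
\sqrt{1-|\kappa|}\,(A-1)\qquad\text{and}\qquad\frac{\sqrt\epsilon k}{i+\sqrt\epsilon k}(A-1)
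\]
have squared norm at most $2\pi U$ in the Hardy space $H^2(\C^+)$. Every $g$ in this space satisfies $|g(k)|^2\le\|g\|^2/(4\pi v)$, and (iii) follows.

(iv) For $s\ge0$, part (i) gives $\int_0^\infty|u|\le\sum_{j\ge0}U(j)^{1/2}\lesssim1$, and (ii) applies.

Let $|k|\ge L$. We average $\log|A|$ over a disc, as in proofs of Levinson's log-log theorem. The function $\log A$ is analytic in $\C^+$ with nonnegative real part. By \eqref{ABexp} and Cauchy's theorem,
\begin{equation}\label{sum}
\int_\R\log|A(p'+iv')|\,dp'=\pi U\qquad\text{for every }v'\ge0.
\end{equation}
Consider the disc of radius $|k|/20$ about $k$. If a point $k'$ of this disc lies in $\C^-$, then $|\im k'|\le|k|/20$ and $|\re k'|\ge0.9|k|$, so $|R_0(\bar k')|\le1$. Since $A^*=N_{11}-R_0B$, estimate \eqref{N11} gives $|A(k')|\le3|A(\bar k')|$. The function $\log|A|$ is subharmonic in $\C$. Its mean over the disc and \eqref{sum} therefore give
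\[
\log|A(k)|\le\log3+CU/|k|\lesssim1.
\]

(v) Define $\mathcal N=0$ for $|k|<L$. For $|k|>L$, let $\mathcal N=\mu$ in the sectors $|\arg(\pm k)|<\pi/6$ and $\mathcal N=N$ elsewhere. In the upper halves of these sectors $|R_0|\le1$, so $\mathcal N=\Oh(1)$ by (iv). Its additive jump is $\Oh(1)$ on the circle and $\Oh(e^{-|k|^3/4})$ on the four rays. By Liouville's theorem, $\mathcal N$ is a constant plus the Cauchy integral of this jump. Expanding the Cauchy kernel gives an expansion with the stated bounds. Its coefficients are identified from \eqref{ABexp}: use the second column as $k\to i\infty$ and the first column as $k\to-i\infty$. In particular the constant is $I$. Cauchy's estimates justify the differentiation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. J. Ablowitz and H. Segur, Asymptotic solutions of the Korteweg--de Vries equation, Stud. Appl. Math. 57 (1977), 13--44.

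\bibitem{Bo} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, Duke Math. J. 166 (2017), 205--324.

\bibitem{CJ} S. Cuccagna and R. Jenkins, On the asymptotic stability of $N$-soliton solutions of the defocusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 343 (2016), 921--969.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999), 1491--1552.

\bibitem{DVZ} P. Deift, S. Venakides and X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, Comm. Pure Appl. Math. 47 (1994), 199--206.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.

\bibitem{DZ2} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, Comm. Pure Appl. Math. 48 (1995), 277--337.

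\bibitem{DM} M. Dieng and K. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

\bibitem{Dy} F. J. Dyson, Fredholm determinants and inverse scattering problems, Comm. Math. Phys. 47 (1976), 171--183.

\bibitem{EHT} I. Egorova, M. Holzleitner and G. Teschl, Zero energy scattering for one-dimensional Schr\"odinger operators and applications to dispersive estimates, Proc. Amer. Math. Soc. Ser. B 2 (2015), 51--59.

\bibitem{FWZ} E. Fan, Z. Wang and Y. Zhang, Painlev\'e XXXIV and collisionless shock in the defocusing NLS equation with step-like initial data in the transition regions, arXiv:2606.26911.

\bibitem{FS} P. L. Ferrari and H. Spohn, A determinantal formula for the GOE Tracy--Widom distribution, J. Phys. A 38 (2005), L557--L561.

\bibitem{GGM} L. Gassot, P. G\'erard and P. D. Miller, The Benjamin--Ono equation in the long-time limit: linearized self-similar universality, arXiv:2606.02989.

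\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980), 31--51.

\bibitem{Kl} M. Klaus, Low-energy behaviour of the scattering matrix for the Schr\"odinger equation on the line, Inverse Problems 4 (1988), 505--512.

\bibitem{LF} S. Lin and E. Fan, Painlev\'e transcendents in the defocusing Hirota equation with non-zero boundary conditions, arXiv:2611.25308.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\db$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{Va} A. H. Vartanian, Long-time asymptotics of solutions to the Cauchy problem for the defocusing nonlinear Schr\"odinger equation with finite-density initial data. II. Dark solitons on continua, Math. Phys. Anal. Geom. 5 (2002), 319--413.

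\bibitem{WF1} Z. Wang and E. Fan, The defocusing NLS equation with nonzero background: large-time asymptotics in the solitonless region, arXiv:2108.09677.

\bibitem{WF2} Z. Wang and E. Fan, The defocusing nonlinear Schr\"odinger equation with a nonzero background: Painlev\'e asymptotics in two transition regions, Comm. Math. Phys. 402 (2023), 2879--2930; arXiv:2211.03914.

\bibitem{XYZ} T. Xu, Y. Yang and L. Zhang, Transient asymptotics of the modified Camassa--Holm equation, J. Lond. Math. Soc. 110 (2024), e12967.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Interaction between solitons in a stable medium, Sov. Phys. JETP 37 (1973), 823--828.

\bibitem{ZGLL} H. Zhang, X. Geng, R. Li and H. Liu, Painlev\'e-type asymptotics for the defocusing Manakov system with nonzero boundary conditions, arXiv:2603.18430.

\end{thebibliography}

\end{document}
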